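\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{How much data neighbor-joining needs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in two standard models the neighbor-joining algorithm reconstructs a tree on $n$ taxa from $O(\log n)$ samples. For sequences evolving under a molecular clock, with edge lengths in a fixed interval below the Kesten--Stigum bound, $O(\log n)$ sites suffice. This order is optimal for any method, and the previous guarantee was polynomial in $n$. For gene trees drawn from the multispecies coalescent on an arbitrary species tree with shortest edge $f$, neighbor-joining on internode distances (NJst) needs $\Theta(f^{-3}\log n)$ genes in the worst case. This answers a question of Roch, and is larger by a factor of $1/f$ than the requirement of ASTRAL.
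\end{abstract}

\maketitle

\section{Introduction}

Neighbor-joining \cite{SN,SK} is routinely applied to thousands of taxa, and simulations indicate that its accuracy falls only slightly as taxa are added \cite{TNK}. Theory has been far more pessimistic. The known worst case guarantees ask for an amount of data that grows at least as a power of the number of taxa, and neighbor-joining often serves as the slowly converging method that newer algorithms improve upon. We will see that in two standard models a logarithmic amount of data is enough. We first recall the algorithm and what is known about it.

All trees are binary, with leaves labeled by a set $X$ of $n\geq4$ taxa. A \emph{cherry} is a pair of leaves with a common neighbor. Each edge induces a \emph{split} of $X$, and $(ij:kl)$ is a \emph{quartet} of $T$ if some edge separates $i,j$ from $k,l$. A \emph{dissimilarity map} $\delta$ assigns a real number to each unordered pair of distinct taxa. A tree $T$ with edge lengths $l(e)$ defines the \emph{tree metric} $\delta_T$ by summing along paths. Neighbor-joining proceeds as follows.
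\begin{enumerate}
\item With $m$ current taxa, select a pair $a,b$ that minimizes
\[
Q_\delta(i,j)=\delta(i,j)-\frac1{m-2}\Big(\sum_{x\neq i}\delta(i,x)+\sum_{x\neq j}\delta(j,x)\Big),
\]
breaking ties arbitrarily.
\item Join $a$ and $b$ into a new taxon $u$, with $\delta(u,x)=\frac12(\delta(a,x)+\delta(b,x))$.
\item Continue until three taxa remain.
\end{enumerate}
The output is unrooted, and a rooted tree counts as recovered if its unrooted topology is.

Atteson \cite{At} proved that the algorithm returns $T$ when $\|\delta-\delta_T\|_\infty$ is less than half the shortest edge. Mihaescu, Levy and Pachter \cite{MLP} weakened this hypothesis to a set of inequalities on quartets. They also proved the following conjecture of Atteson, which we will use.

\begin{thm}[Mihaescu--Levy--Pachter \cite{MLP}]\label{thm:edge}
If $\|\delta-\delta_T\|_\infty<l(e)/4$ for an edge $e$ of $T$, then the tree that neighbor-joining builds from $\delta$ contains the split induced by $e$.
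\end{thm}

The question behind these results is statistical: how much data does the algorithm need? For sequences, Atteson's theorem gives a length of order $f^{-2}e^{2D}\log n$, where $f$ is the shortest edge length and $D$ is the diameter, in the units of Section \ref{sec:seq}. For fixed $f$ this is at least a power of $n$ on every tree. Lacey and Chang \cite{LC} argued from a signal-to-noise analysis of caterpillars that polynomial length is not always enough.

Other methods do much better when the edges are shorter than the \emph{Kesten--Stigum bound} $\log\sqrt2$. With discretized edge lengths, $O(\log n)$ sites then suffice for specially designed algorithms \cite{DMR,R10} and for maximum likelihood \cite{RS}. Closest to our work, Roch \cite{R10} proved the same bound under a molecular clock for the clustering method WPGMA, applied to a linear distance built from an eigenvector of the rate matrix. The idea that averaging distances implicitly reconstructs ancestral sequences is his.

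Our first result (Theorem \ref{thm:seq} in Section \ref{sec:seq}) is that under a molecular clock neighbor-joining itself succeeds with $O(\log n)$ sites, all the way up to the Kesten--Stigum bound. This holds for raw Hamming distances under any reversible model, which need not be known. When the states have equal frequencies it also holds for nonlinear corrections, such as the Jukes--Cantor formula continued linearly near saturation. By counting labeled trees, no method can use $o(\log n)$ sites. Mossel \cite{Mo} showed that for two states and edges longer than $\log\sqrt2$, every method needs $n^{\Omega(1)}$ sites even on balanced trees.

Our second result concerns species trees, and needs no clock and no upper bound on edge lengths. The method NJst of Liu and Yu \cite{LY} averages the graph distances in a sample of gene trees and applies neighbor-joining. Its relative ASTRID \cite{VW} applies FastME to the same matrix. Both are consistent under the multispecies coalescent \cite{Kr,ADR}. Roch \cite{R18} showed that the entries of the matrix can have variance of order $n$ per gene, and he posed the problem of finding tight bounds on the number of genes. He also suggested that correlations between the entries might help. For comparison, the exact version of the quartet method ASTRAL needs $\Theta(f^{-2}\log n)$ genes, and simulations with eight species suggested that NJst is quadratic in $1/f$ as well \cite{SRM}. We prove that the answer is
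\[
\Theta(f^{-3}\log n).
\]
The upper bound is Theorem \ref{thm:upper} in Section \ref{sec:upper}, and the lower bound is Theorem \ref{thm:lower} in Section \ref{sec:lower}. Both extend to ASTRID.

Throughout, $k$ is the number of sites or genes and logarithms are natural. We write $C$ and $\alpha$ for large and small positive constants that may change from line to line.

\section{Shifts, averages and quartets}

We collect three facts about the algorithm. The first is the shifting lemma of \cite{Ga}; see also \cite{MLP}.

\begin{lemma}\label{lem:shift}
The run of neighbor-joining is unchanged if $\delta(i,j)$ is replaced by $\lambda\delta(i,j)+b(i)+b(j)$, where $\lambda>0$ and $b:X\to\mathbb R$.
\end{lemma}

{\bf Proof}: The criterion becomes $\lambda Q_\delta$ plus a constant, and after a join the two maps are related in the same way. \qed

Second, every current taxon $u$ is the root of a binary tree of earlier joins. Put $\mu_u(x)=2^{-j}$ for a vertex $x$ that lies $j$ edges below $u$. By induction, the current dissimilarities are
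\begin{equation}\label{eq:avg}
\delta(u,v)=\sum_{x,y}\mu_u(x)\mu_v(y)\delta(x,y),
\end{equation}
where $x$ and $y$ range over the leaves below $u$ and $v$.

The third fact is a special case of the consistency theorem of \cite{MLP}. We include a short version of their argument. Let
\[
w_\delta(ij:xy)=\tfrac12\big(\delta(i,x)+\delta(i,y)+\delta(j,x)+\delta(j,y)\big)-\delta(i,j)-\delta(x,y).
\]

\begin{lemma}\label{lem:quartet}
Suppose that $w_\delta(ac:bd)<0$ and $w_\delta(ad:bc)<0$ for every quartet $(ab:cd)$ of $T$. Then neighbor-joining returns $T$.
\end{lemma}

{\bf Proof}: The three values of $w_\delta$ on four taxa sum to zero, so $w_\delta(ab:cd)>0$. It follows that $\delta$ is \emph{quartet consistent}: $\delta(a,b)+\delta(c,d)$ is strictly the smallest of the three pairwise sums. By linearity, joining a cherry preserves the hypothesis. So it suffices to show that a pair $i,j$ that is not a cherry does not minimize $Q=Q_\delta$.

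For any third taxon $a$,
\begin{equation}\label{eq:three}
Q(i,j)-Q(i,a)=\frac1{m-2}\sum_{x\neq i,j,a}\big[\delta(i,j)+\delta(a,x)-\delta(i,a)-\delta(j,x)\big].
\end{equation}
This is positive if $(i,a)$ is a cherry. We may therefore assume that neither $i$ nor $j$ lies in a cherry. Let $I$ and $J$ be the leaf sets of the first and last subtrees hanging off the path from $i$ to $j$. Say $|I|\leq|J|$, and let $(a,b)$ be a cherry in $I$. Then $(m-2)(Q(i,j)-Q(a,b))=\sum_{x\neq a,b,i,j}F(x)$, where
\begin{align*}
F(x)={}&[\delta(i,j)+\delta(a,x)-\delta(i,a)-\delta(j,x)]\\
&+[\delta(i,a)+\delta(b,x)-\delta(a,b)-\delta(i,x)].
\end{align*}
For $x\notin I$ both brackets are positive. Match each $x\in I-\{a,b\}$ with a different $y\in J$. Since $(ab:xy)$ and $(ix:jy)$ are quartets of $T$,
\[
F(x)+F(y)=2w_\delta(ab:xy)-2w_\delta(ij:xy)>0 .
\]
Hence $Q(i,j)>Q(a,b)$. \qed

\section{A sequence length theorem for neighbor-joining}\label{sec:seq}

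Fix an irreducible reversible rate matrix on $q\geq2$ states, with stationary distribution $\pi$ and transition matrices $P_t$. Write its eigenvalues as $-\lambda_j$, and scale time so that $0=\lambda_1<\lambda_2=1\leq\dots\leq\lambda_q$. A site is generated on a rooted tree $T$ by drawing the root state from $\pi$ and applying $P_{l(e)}$ along each edge $e$. We observe $k$ independent sites at the leaves. The \emph{Hamming distance} $p(x,y)$ is the fraction of sites at which $x$ and $y$ differ.

The tree satisfies the \emph{molecular clock} if each vertex $v$ has the same distance $h(v)$, its \emph{height}, to all the leaves below it. A \emph{$\kappa$-correction} is a function $\varphi:[0,1]\to\mathbb R$ whose difference quotients all lie in $[1,\kappa]$.

\begin{thm}\label{thm:seq}
Fix the rate matrix and a number $g_0<\log\sqrt2$. There is a constant $C$ with the following property. Let $T$ satisfy the molecular clock and have all edge lengths in $[f,g]$, where $0<f\leq g\leq g_0$. Let $\kappa\geq1$, $0<\eta<1$ and
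\[
k\geq(2\kappa)^{Cg/f}f^{-2}\log(n/\eta).
\]
\begin{enumerate}
\item[(a)] Neighbor-joining applied to $p$ returns $T$ with probability at least $1-\eta$.
\item[(b)] If $\pi$ is uniform and $\varphi$ is a $\kappa$-correction, the same is true for $\varphi(p)$.
\end{enumerate}
\end{thm}

In part (a) one takes $\kappa=1$. For the Jukes--Cantor model, the bound $\log\sqrt2$ corresponds to about $0.26$ substitutions per site on each edge.

The proof has two parts. The signal carried by an edge at height $t$ is of order $e^{-2t}$, which near the root is far smaller than the error in any one distance. We first show that the averaging in \eqref{eq:avg} makes the error decay at the same rate. We then show that the algorithm joins taxa roughly in order of height, so that it never decides on an edge before the error has become small enough. In this section constants depend only on the rate matrix and $g_0$.

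We write $w\leq u$ if $w$ is $u$ or a descendant of $u$, and $u\wedge v$ for the most recent common ancestor. Vertices $u,v$ are \emph{disjoint} if neither $u\leq v$ nor $v\leq u$. We use \eqref{eq:avg}, with the weights $\mu$ taken in $T$, to extend functions on pairs of leaves to disjoint pairs of vertices. For a single site, let $\xi_x$ be the state at $x$, and let $\chi_x\in\mathbb R^q$ be the indicator vector of $\xi_x$ minus $\pi$.

The next lemma is a bilinear analogue of the moment bounds of Peres and Roch \cite{PR}. The comparison with Gaussians is borrowed from the proof of the Hanson--Wright inequality in \cite{RV}.

\begin{lemma}[Averaging Lemma]\label{lem:avg}
Let $u,v$ be disjoint, let $|c_{xy}|\leq1$, and put
\[
Y=e^{h(u)+h(v)}\sum_{x,y}\mu_u(x)\mu_v(y)\,c_{xy}\langle\chi_x,\chi_y\rangle,
\]
summing over leaves $x\leq u$ and $y\leq v$. Then $\EE e^{\alpha|Y|}\leq C$.
\end{lemma}

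{\bf Proof}: Let $B=(\min_i\pi_i)^{-1/2}$. The spectral decomposition gives $|P_t(i,\cdot)-\pi|\leq Be^{-t}$ in the Euclidean norm. Take vectors $a_x\in\mathbb R^q$ for the leaves $x\leq u$, and put $a(w)=\sum_{x\leq w}a_x$. Reveal the states at the vertices $w\leq u$ one at a time, parents first. When $\xi_w$ is revealed, the conditional mean of $\sum_x\langle a_x,\chi_x\rangle$ changes by the centered version of $\langle a(w),P_{h(w)}(\xi_w,\cdot)-\pi\rangle$. By Hoeffding's lemma,
\begin{align}
\EE\exp\sum_x\langle a_x,\chi_x\rangle
&\leq\exp\Big(\frac{B^2}2\sum_{w\leq u}e^{-2h(w)}|a(w)|^2\Big)\notag\\
&=\EE\exp\sum_{w\leq u}Be^{-h(w)}\langle a(w),\zeta_w\rangle,\label{eq:gauss}
\end{align}
where the $\zeta_w$ are independent standard Gaussian vectors.

The joint law of $(\xi_u,\xi_v)$ is at most $B^2$ times $\pi\times\pi$, and the two subtrees are independent given these states. So at the cost of a factor $B^2$ we may take the subtrees to be independent. Apply \eqref{eq:gauss} below $u$ with the states below $v$ held fixed. Then apply it below $v$ with the first set of Gaussians held fixed. For real $\theta$ this gives
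\[
\EE e^{\theta Y}\leq B^2\,\EE\exp\Big(\theta\sum_{w\leq u,\ w'\leq v}J_{ww'}\langle\zeta_w,\zeta_{w'}\rangle\Big),
\]
where
\[
|J_{ww'}|\leq B^2\,\mu_u(w)e^{h(u)-h(w)}\,\mu_v(w')e^{h(v)-h(w')}.
\]
At most $2^j$ vertices lie $j$ edges below $u$, so
\[
\sum_{w\leq u}\mu_u(w)^2e^{2h(u)-2h(w)}\leq\sum_{j\geq0}\big(e^{2g_0}/2\big)^j=:\Gamma<\infty .
\]
The singular values $s_i$ of $J$ therefore satisfy $\sum s_i^2\leq B^4\Gamma^2$. The Gaussian expectation equals $\prod_i(1-\theta^2s_i^2)^{-q/2}$, which is at most $e^q$ for $\theta=\pm1/(2B^2\Gamma)$. \qed

\begin{prop}\label{prop:conc}
In either case of Theorem \ref{thm:seq} there is a random symmetric function $s$ on pairs of leaves such that neighbor-joining has the same run on its input and on $-s$. There is also a nonrandom function $\psi$ on $[0,\infty)$ with
\begin{equation}\label{eq:psi}
\psi(\infty)=0,\qquad e^{-2h}\leq-\tfrac12\psi'(h)\leq\kappa'e^{-2h},\qquad \kappa'=C\kappa,
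\end{equation}
such that for disjoint $u,v$ and $0<\epsilon\leq1$,
\[
\PP\Big(|s(u,v)-\psi(h(u\wedge v))|>\epsilon e^{-h(u)-h(v)}\Big)\leq2e^{-\alpha k\epsilon^2/\kappa^2}.
\]
\end{prop}

{\bf Proof}: At each site,
\begin{equation}\label{eq:agree}
\one\{\xi_x=\xi_y\}=\langle\chi_x,\chi_y\rangle+\pi_{\xi_x}+\pi_{\xi_y}-|\pi|^2 .
\end{equation}
If $h(x\wedge y)=h$, then $\langle\chi_x,\chi_y\rangle$ has mean
\[
\rho(h)=\sum_i\pi_i\big(P_{2h}(i,i)-\pi_i\big)=\sum_{j\geq2}\beta_je^{-2\lambda_jh}.
\]
Here $\beta_j=\sum_i\pi_i^2\nu_j(i)^2>0$, where the $\nu_j$ are eigenvectors that are orthonormal with respect to $\pi$.

In case (a), let $\beta_2s(x,y)$ be the average of $\langle\chi_x,\chi_y\rangle$ over the sites, and let $\psi=\rho/\beta_2$. The last three terms of \eqref{eq:agree} form a shift, so Lemma \ref{lem:shift} applies.

In case (b), let $\Phi(z)=\EE\varphi(\mathrm{Bin}(k,z)/k)$ and $z_\infty=1-1/q$. Put
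\[
\beta_2s=\Phi(z_\infty)-\varphi(p),\qquad \beta_2\psi(h)=\Phi(z_\infty)-\Phi(z_\infty-\rho(h)).
\]
The derivative of $\Phi$ is an average of difference quotients of $\varphi$, so it lies in $[1,\kappa]$. In both cases \eqref{eq:psi} holds and $\EE s(u,v)=\psi(h(u\wedge v))$.

Now reveal the sites one at a time. Revealing site $j$ changes the conditional mean of $s(x,y)$ by
\[
\frac{\kappa}{\beta_2k}\,c_{xy}\big(\langle\chi_x,\chi_y\rangle-\EE\langle\chi_x,\chi_y\rangle\big),
\]
where $\chi$ refers to site $j$, and $c_{xy}\in[0,1]$ depends only on the earlier sites. This is clear in case (a). In case (b), $\kappa c_{xy}/k$ is the conditional mean of $\varphi((Z+1)/k)-\varphi(Z/k)$, where $Z$ counts the differences between $x$ and $y$ at the other sites. Hence
\[
s(u,v)-\EE s(u,v)=\frac{\kappa}{\beta_2k}\,e^{-h(u)-h(v)}\sum_{j=1}^k\bar Y_j,
\]
where, given the earlier sites, $\bar Y_j$ is the centered version of a variable as in Lemma \ref{lem:avg}. Its conditional moment generating function is at most $e^{C\theta^2}$ for $|\theta|\leq\alpha$. The Chernoff bound, with $\theta$ a small multiple of $\pm\epsilon/\kappa$, finishes the proof. \qed

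\begin{prop}\label{prop:det}
Let $\psi$ satisfy \eqref{eq:psi}, and define $A$, $\Delta$ and $\epsilon$ by
\[
e^{2A}=20\kappa',\qquad\Delta=A+g(A/f+6),\qquad\epsilon=fe^{-2\Delta}/10 .
\]
If $|s(u,v)-\psi(h(u\wedge v))|\leq\epsilon e^{-h(u)-h(v)}$ for all disjoint $u,v$, then neighbor-joining applied to $-s$ returns $T$.
\end{prop}

{\bf Proof}: Consider a stage at which only siblings of the rooted tree $T$ have been joined. The $m$ current taxa are the leaves of a rooted subtree $T'$. Let $t$ be the least height of an internal vertex of $T'$. This number never decreases. We assume inductively that every current taxon has height at most $t+A$, as is true at the start.

Every current taxon has height at least $t-g$, and $e^{2g}<2$. So the current map $\psi(0)-s$ is within $2\epsilon e^{-2t}=fe^{-2(t+\Delta)}/5$ of the map $\psi(0)-\psi(h(u\wedge v))$. The latter is a tree metric on $T'$, in which the edge from an internal vertex $w$ to its parent $w'$ has length
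\[
\tfrac12\big(\psi(h(w))-\psi(h(w'))\big)\geq fe^{-2h(w')}.
\]
Theorem \ref{thm:edge}, applied to the rest of the run, now shows that
\begin{itemize}
\item[($*$)] the output contains the split of every edge of $T'$ whose upper end has height at most $t+\Delta$.
\end{itemize}
If the root has height at most $t+\Delta$ we are done. Otherwise every current taxon is at least $(\Delta-A)/g$ edges below the root, so $m\geq2^{A/f+6}\geq64$.

The algorithm selects a pair that maximizes $Q_s$. Let $Q_0$ be the same expression with $\psi(h(u\wedge v))$ in place of $s(u,v)$. By \eqref{eq:psi} we have $e^{-2h}\leq\psi(h)\leq\kappa'e^{-2h}$. Therefore
\[
|Q_s-Q_0|\leq8\epsilon e^{-2t}\leq\psi(t)/20,\qquad\psi(t+A)\leq\psi(t)/20 .
\]
Let $a,b$ be the children of an internal vertex of $T'$ of height $t$. Both are current taxa. Since internal vertices of $T'$ have height at least $t$, at most $2^{A/f+1}\leq m/32$ current taxa $x$ have $h(a\wedge x)\leq t+A$, and likewise for $b$. Hence
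\[
Q_0(a,b)\geq\psi(t)\Big(1-\frac{2m}{m-2}\Big(\frac1{32}+\frac1{20}\Big)\Big)\geq\frac45\psi(t).
\]
On the other hand, $Q_0(u,v)\leq\psi(t)/20$ whenever $h(u\wedge v)>t+A$. So the selected pair $u,v$ has $h(u\wedge v)\leq t+A$.

Suppose that $u,v$ are not siblings. Then a child of $u\wedge v$ is internal in $T'$, and the edge above it separates $u$ from $v$. This edge has at least two current taxa on each side, because $u\wedge v$ is not the root. Joining $u$ and $v$ destroys its split, which contradicts ($*$). Thus $u,v$ are siblings, the new taxon has height at most $t+A$, and the induction continues. \qed

{\bf Proof of Theorem \ref{thm:seq}}: In Proposition \ref{prop:det} we have $e^{2\Delta}\leq64(20\kappa')^{2g/f}$, so $\kappa^2/\epsilon^2\leq(2\kappa)^{Cg/f}f^{-2}$. Apply Proposition \ref{prop:conc} and take a union bound over the fewer than $2n^2$ disjoint pairs. \qed

Unlike WPGMA, neighbor-joining can have nearly this rate while remaining consistent when there is no clock. In the Jukes--Cantor model the maximum likelihood distance is $-\log z$, where $z=1-\frac43p$. It is undefined for $z\leq0$, so some convention for saturated pairs is unavoidable.

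\begin{cor}
In the Jukes--Cantor model, use the distance $-\log z$ for $z\geq1/\log k$, and continue it by its tangent line for smaller $z$. Then neighbor-joining is statistically consistent on every tree. On the trees of Theorem \ref{thm:seq}, with $f,g,\eta$ fixed, $(\log n)(\log\log n)^{O(1)}$ sites suffice.
\end{cor}

{\bf Proof}: On a fixed tree the distances converge to $\delta_T$, so Theorem \ref{thm:edge} gives consistency. Up to scale, the distance is a $(\log k)$-correction, so Theorem \ref{thm:seq}(b) gives the rest. \qed

\begin{remark}
The earlier criteria fail in the regime of Theorem \ref{thm:seq}. In the complete binary tree with all edges of length $g$, choose one leaf below each grandchild of the root. The four sequences are within total variation distance $O(kn^{-g/\log2})$ of being independent. With $k=O(\log n)$, the input is therefore quartet consistent with probability at most $1/3+o(1)$, and the conditions of \cite{At} and \cite{MLP} both imply quartet consistency.

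The clock cannot simply be dropped from the theorem. Take two symmetric states and the tree $(ab:cd)$, with edges of length $g$ at $a$ and $c$ and of length $f$ elsewhere. If $e^{-2g}+e^{-2f}>2e^{-g}$, which holds for small $f$, the expected Hamming distances favor $(ac:bd)$. This is the familiar long branch attraction.
\end{remark}

\section{Gene trees and neighbor-joining}\label{sec:upper}

Now let $T$ be a rooted species tree, with edge lengths in coalescent units and an infinite edge above the root. In the \emph{multispecies coalescent} one lineage starts at each leaf and moves upward. Any two lineages in the same edge merge at rate $1$. The merges define a gene tree $G$. Let $\delta_G(x,y)$ be the number of edges between $x$ and $y$ in the unrooted form of $G$. The method NJst applies neighbor-joining to the average of $\delta_G$ over $k$ independent gene trees. From now on all constants are absolute.

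\begin{thm}\label{thm:upper}
Suppose that every edge of the rooted tree $T$ that is not a leaf edge has length at least $f$, where $0<f\leq1$. Then NJst fails to return $T$ with probability at most $n^4e^{-\alpha f^3k}$. In particular, $Cf^{-3}\log(n/\eta)$ genes suffice for success with probability $1-\eta$.
\end{thm}

We will verify the hypothesis of Lemma \ref{lem:quartet}. Fix four taxa. Name them so that $a,b$ are siblings in the rooted tree that $T$ induces on them, and so that $z=a\wedge c$ is no higher than $a\wedge d$. Then $(ab:cd)$ is a quartet of $T$. Let $\Lambda$ be the number of edges of the unrooted gene tree that split the four taxa two against two. Put $W=w_{\delta_G}(ac:bd)$, so that
\[
W=\begin{cases}2\Lambda&\text{if $(ac:bd)$ is a quartet of $G$},\\-\Lambda&\text{otherwise.}\end{cases}
\]
The case of $(ad:bc)$ is identical. We will bound $W$ above by a variable with mean at most $-\alpha fM$ and second moment at most $CM/f$, for a single number $M\geq2$ that depends on the tree. The cubic bound comes from having the same $M$ in both places.

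Follow the path upward from $z$, and call the distance from $z$ \emph{time}. Let $N_t$ be the number of lineages on the path at time $t$, and let $\FF_t$ record everything that happens below that point. At each vertex of the path a \emph{batch} of lineages arrives from the side. Two batches arrive at time $0$. The arrival times are at least $f$ apart, and each batch is independent of what happened on and below the path before it.

\begin{lemma}\label{lem:batch}
The size $I$ of a batch satisfies $\EE e^I\leq e^{14/f}$. Consequently $\EE I\leq14/f$ and $\EE e^{f^2I}\leq e^{14f}$.
\end{lemma}

{\bf Proof}: Either $I=1$, or the batch has just passed through an edge of length at least $f$. So $\PP(I>j)\leq\PP(\sum_{i>j}S_i>f)$, where the $S_i$ are independent exponential variables with rates $\binom i2$. The Chernoff bound with parameter $j^2/4$ gives
\[
\PP(I>j)\leq\exp\Big(-\frac{fj^2}4+\frac{j^2}2\sum_{i>j}\binom i2^{-1}\Big)=e^{-fj^2/4+j}.
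\]
This is at most $e^{-2j}$ for $j\geq12/f$. Summing gives the first claim, and Jensen's inequality gives the others. \qed

Let $\tau_{ac}$ and $\tau_{bc}$ be the times at which the lineage of $c$ merges with those of $a$ and $b$. Each is exponential with mean $1$. Let $\tau$ be their maximum. Let $K_t$ count the merges on the path during $(0,\min(t,\tau)]$ that involve a lineage ancestral to $a$, $b$ or $c$. Put
\[
K=K_\infty,\qquad M=\EE\int_0^\tau N_t\,dt .
\]
Before time $\tau$ we have $N_t\geq2$. Thus $M\geq2$, and merges occur at total rate $\binom{N_t}2\geq N_t^2/4$. The count $K_t$ increases at rate at most $3N_t$.

\begin{lemma}\label{lem:K}
We have $\EE K^2\leq CM/f$. For every finite stopping time $\sigma$ and every $y\geq0$,
\begin{equation}\label{eq:tail}
\PP(K-K_\sigma>y\mid\FF_\sigma)\leq C\exp\big(f^2N_\sigma-fy/87\big).
\end{equation}
In particular, $\PP(K>y)\leq Ce^{-fy/87}$.
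\end{lemma}

{\bf Proof}: Condition on $\FF_\sigma$, and assume $\sigma<\tau$, since otherwise $K=K_\sigma$. Then $\tau-\sigma$ exceeds $t$ with probability at most $2e^{-t}$. The expected number of batches in $(\sigma,\tau]$ is at most $1+2/f\leq3/f$, so they bring at most $42/f^2$ lineages on average. Each merge removes a lineage, and hence
\begin{equation}\label{eq:square}
\EE\Big[\int_\sigma^\tau N_t^2\,dt\Bigm|\FF_\sigma\Big]\leq4N_\sigma+168/f^2 .
\end{equation}
Since $3N\leq fN^2/4+9/f$, it follows that $\EE[K-K_\sigma\mid\FF_\sigma]\leq fN_\sigma+60/f$. Now $K^2=\sum_\sigma(1+2(K-K_\sigma))$, summed over the jump times $\sigma$ of $K_t$. Therefore
\[
\EE K^2\leq\EE\int_0^\tau3N_t\big(121/f+2fN_t\big)\,dt\leq CM/f,
\]
where we used \eqref{eq:square} with $\sigma=0$, and $\EE N_0\leq28/f$.

For the tail, consider $V_t=\exp(fK_t+f^2N_t)$, stopped at $\tau$. Between batches, its drift divided by $V_t$ is at most
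\[
\binom{N_t}2(e^{-f^2}-1)+3N_t(e^f-1)\leq-\frac{f^2N_t^2}8+6fN_t\leq72 .
\]
Each batch multiplies its mean by at most $e^{14f}$, and at most $1+t/f$ batches arrive in $(\sigma,\sigma+t]$. So
\[
\EE\big[e^{f(K_{\sigma+t}-K_\sigma)}\mid\FF_\sigma\big]\leq\exp(f^2N_\sigma+14+86t).
\]
The probability in \eqref{eq:tail} is thus at most $2e^{-t}+\exp(f^2N_\sigma+14+86t-fy)$. Take $t=fy/87$. The last claim follows from the case $\sigma=0$ and Lemma \ref{lem:batch}. \qed

Let $E$ be the event that $a$ and $b$ merge below $z$. Let $K'$ count the merges on the lineage of $a$ after time $0$, up to and including its first merge with a lineage ancestral to $c$ or $d$. Note that $K'\leq K$.

\begin{lemma}\label{lem:signal}
$\EE[K'\one_E]\geq fM/32$.
\end{lemma}

{\bf Proof}: For $j\geq2$, let $R(j)$ be the mean of $\int_0^{\tau_{ac}}N_t\,dt$ when the process on the path is started with $j$ lineages. Then $R\geq2$ and $M\leq2\,\EE R(N_0)$. Deleting one starting lineage other than those of $a$ and $c$ leaves a coalescent with the same $\tau_{ac}$, and lowers each $N_t$ by $0$ or $1$. Thus
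\begin{equation}\label{eq:R}
R(j)\leq R(j+1)\leq R(j)+1 .
\end{equation}

The count $K'$ increases at rate $N_t-1\geq N_t/2$ as long as $t<\tau_{ac}$ and the lineage of $a$ is not ancestral to $d$. Before $\tau_{ac}$, at most one of the lineages of $a$ and $c$ is ancestral to $d$. If $d$ has merged with $c$ by time $0$, it is never that of $a$. Otherwise the two lineages are exchangeable given $\FF_0$. In both cases $\EE[K'\mid\FF_0]\geq R(N_0)/4$.

It remains to see that conditioning on $E$ does not lower $R(N_0)$ by much. Once they share an edge, the lineages of $a$ and $b$ merge at rate $1$ whatever the other lineages do. Condition on the point below $z$ where they merge, or on their not merging there. In an edge that holds $j\in\{0,1,2\}$ lineages ancestral to $a$ or $b$, the number $O$ of other lineages then drops by one at rate $\binom O2+jO$. These numbers add where edges meet. At every point, the value of $j$ on $E$ is at most its value on $E^c$. By the monotone coupling of death processes, $O$ at time $0$ is stochastically larger on $E$ than on $E^c$. Since $N_0=O+1$ on $E$ and $N_0=O+2$ on $E^c$, \eqref{eq:R} gives $\EE[R(N_0)\mid E]\geq\EE[R(N_0)\mid E^c]-1$. Hence
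\[
\EE[R(N_0)\mid E]\geq\EE R(N_0)-1\geq\tfrac12\EE R(N_0)\geq M/4 .
\]
Finally, $\PP(E)\geq1-e^{-f}\geq f/2$. \qed

{\bf Proof of Theorem \ref{thm:upper}}: Let $U$ be the event that no two of $a,b,c,d$ merge below $z$. Off $U$, either $a,b$ or $c,d$ merge below $z$, so $G$ has the quartet $(ab:cd)$ and $W=-\Lambda$. On $E$, each merge counted by $K'$ ends a different edge that separates $a,b$ from $c,d$, so $\Lambda\geq K'$. Therefore
\[
W\leq W':=W\one_U-K'\one_E .
\]

On $U$, the lineages of $a,b,c$ at time $0$ are distinct and none is ancestral to $d$. Permuting them preserves the law of $G$ and the value of $\Lambda$, and it acts transitively on the three quartets. So $\EE[W\one_U]=0$, and Lemma \ref{lem:signal} gives $\EE W'\leq-fM/32$.

Each edge counted by $\Lambda$ comes from a lineage ancestral to exactly two of the four taxa. Such a lineage is ancestral to some but not all of $a,b,c$. On $U$ it is therefore created by a merge counted by $K$. Thus $\Lambda\leq K$ on $U$, and $|W'|\leq2K$ always.

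Let $0<\theta\leq f^2/400$. Splitting at $K=f^{-2}$ and using both parts of Lemma \ref{lem:K},
\[
\EE[K^2e^{2\theta K}]\leq e\,\EE K^2+C\sum_{y>f^{-2}}y^2e^{fy/200-fy/87}\leq CM/f .
\]
The inequality $e^y\leq1+y+y^2e^{|y|}/2$ now gives
\[
\EE e^{\theta W'}\leq1-\theta fM/32+C\theta^2M/f .
\]
When $\theta$ is a small multiple of $f^2$, this is at most $e^{-\alpha f^3}$. So the average of $k$ copies of $W$ is nonnegative with probability at most $e^{-\alpha f^3k}$. A union bound over the $2\binom n4$ inequalities of Lemma \ref{lem:quartet} completes the proof. \qed

\section{The cubic bound is tight}\label{sec:lower}

\begin{thm}\label{thm:lower}
There are constants $C,\alpha,f_0>0$ such that for $0<f\leq f_0$ and $n\geq f^{-C}$ the following holds. There is a species tree $T$ on $n$ leaves, with all edges of length at least $f$, such that for every $k\leq\alpha f^{-3}\log n$, NJst returns $T$ with probability at most $1/n$.
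\end{thm}

The idea is to make a few genes very influential. In our construction a fraction of order $f$ of the genes cast a random vote of weight about $1/f$ on a certain quartet. The variance is then of order $1/f$, while the signal stays of order $f$. As in \cite{SRM}, the factor $\log n$ comes from many copies separated by long edges.

A \emph{block} is the following species tree. The parent of the leaves $a,b$ is joined by an edge of length $f$ to a vertex $z$, whose other child is the leaf $c$. An edge of length $\sigma=\log(1/f)$ leads up from $z$ to $z_1$. It is followed by a path $z_1,\dots,z_L$, where $L=\lceil1/f\rceil$, and then by an infinite edge. The other child of each $z_j$ is the root of a complete binary tree of depth $\lceil\log_2(1/f)\rceil$. All remaining edges have length $f$. For small $f$, a block has at most $5/f^2$ leaves.

To the root of a gene tree $G$ of the block we attach an extra leaf $o$, which stands for the rest of $T$. For each leaf $x\neq a,b,c$, including $o$, put
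\[
Y_x=\delta_G(a,b)+\delta_G(c,x)-\delta_G(a,c)-\delta_G(b,x).
\]
Let $\Lambda_x$ be the value of $\Lambda$ for $a,b,c,x$. Then $Y_x$ is $2\Lambda_x$, $-2\Lambda_x$ or $0$ according as $G$ has the quartet $(ac:bx)$, $(ab:cx)$ or $(ax:bc)$. A sample of $k$ gene trees is \emph{misleading} if the sum of $Y_x$ over the sample is positive for every $x$.

We keep the notation of Section \ref{sec:upper}. Let $H_{ac}$ be the event that $E$ fails and that by time $\sigma$ the lineages of $a$ and $c$ have merged with each other but not with that of $b$. Define $H_{ab}$ in the same way. Then
\[
\PP(H_{ac})=\PP(H_{ab})=\tfrac12e^{-f}(f-f^3)\in[f/5,f/2].
\]

\begin{lemma}\label{lem:block}
For every $x$,
\[
\EE Y_x\geq-Cf,\qquad\EE\big[Y_x^2e^{f|Y_x|/200}\big]\leq C/f,\qquad\EE[\Lambda_x\mid H_{ac}]\geq\alpha/f .
\]
\end{lemma}

{\bf Proof}: As in the last proof, each edge counted by $\Lambda_x$ is created by a merge counted by $K$, or by the merge of $a$ and $b$ below $z$. So $\Lambda_x\leq1+K$. We have $K_\sigma\leq2$ and $N_\sigma\leq3+2/f$. Also $K=K_\sigma$ unless $\tau>\sigma$, which has probability at most $2f$ given $\FF_0$. By \eqref{eq:tail},
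\[
\PP(K>2+y\mid\FF_0)\leq Cfe^{-fy/87}.
\]
This gives the second claim, and also $\EE[\Lambda_x\mid E]\leq C$. The mean of $Y_x$ on $E^c$ vanishes by exchangeability, and $\PP(E)\leq f$. The first claim follows.

For the third claim, condition on $H_{ac}$ and fix $t\in[\sigma,\sigma+1)$. Pick two independent uniform leaves of the complete binary tree attached at the last $z_j$ reached by time $t$. They coincide with probability at most $f$. Otherwise their common ancestor is $i$ edges below the root of that tree, which has probability $2^{-i-1}$, and they have then shared an edge for time at most $(i+2)f$. So they lie in the same lineage with probability at most
\[
f+\sum_{i\geq0}2^{-i-1}(i+2)f=4f .
\]
The conditioning does not affect this, because $H_{ac}$ is independent of the history of these two leaves. Given the whole coalescent, the same probability is at least $1/N_t$. Hence $\EE[1/N_t]\leq4f$.

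Let $D_t$ be the event that at time $t$ the lineage of $a$ and $c$ has merged with neither that of $b$ nor that of $x$. Such merges occur at rate at most $2$, so $\PP(D_t)\geq e^{-2}$. By the Cauchy--Schwarz inequality, $\EE[N_t\one_{D_t}]\geq e^{-4}/(4f)$. While $D_t$ holds, the lineage takes part in merges at rate $N_t-1\geq N_t/2$, and each of them ends an edge counted by $\Lambda_x$. Integrating over $t$ proves the claim. \qed

\begin{prop}\label{prop:mislead}
For small $f$ and every $k\geq1$, a sample of $k$ gene trees of a block is misleading with probability at least $f^Ce^{-Cf^3k}$.
\end{prop}

{\bf Proof}: Let $C_1$ be a large constant, assume $f\leq1/C_1$, and put
\[
\gamma=C_1\max\Big\{f,\sqrt{\log(1/f)/(fk)}\Big\}.
\]
Suppose first that $\gamma\leq1$. Let $\tilde\PP$ be the law under which the genes are independent, each with density $1+\gamma(\one_{H_{ac}}-\one_{H_{ab}})$ with respect to $\PP$. This density is at most $2$, and its second moment is at most $1+\gamma^2f$. We have $Y_x=2\Lambda_x$ on $H_{ac}$ and $Y_x<0$ on $H_{ab}$. Since $\gamma\geq C_1f$, Lemma \ref{lem:block} gives $\tilde\EE Y_x\geq\alpha\gamma$, and
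\[
\tilde\EE e^{-\theta Y_x}\leq1-\alpha\gamma\theta+C\theta^2/f\qquad\text{for }0\leq\theta\leq f/200 .
\]
Here $\alpha$ and $C$ do not depend on $C_1$. Take $\theta$ to be a small multiple of $\gamma f$. Under $\tilde\PP$, the sample then fails to be misleading with probability at most $5f^{-2}e^{-\alpha\gamma^2fk}$. This is at most $1/2$ if $C_1$ is large. By the Cauchy--Schwarz inequality,
\[
\PP(\text{misleading})\geq\tfrac14(1+\gamma^2f)^{-k}\geq\tfrac14\exp\big(-C_1^2(f^3k+\log(1/f))\big).
\]

Now suppose that $\gamma>1$, so that $k<C_1^2f^{-1}\log(1/f)$. With probability at least $(1-3f)^k\geq f^{6C_1^2}$, in every gene the event $E$ fails and $\tau\leq\sigma$. Given this, $Y_x$ does not depend on $x$, and its $k$ values are independent and uniform on $\{-2,0,2\}$. Their sum is symmetric and vanishes with probability at most $1/3$. So it is positive with probability at least $1/3$. \qed

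{\bf Proof of Theorem \ref{thm:lower}}: Build $T$ by joining $\lfloor nf^2/5\rfloor$ blocks and the remaining leaves in any way. Replace the infinite edge of each block by a finite one. Choose it so long that, with probability at least $1-1/(2n)$, in each of $\lfloor f^{-3}\log n\rfloor$ genes the lineages of each block all merge before leaving it. On this event the gene trees agree inside the blocks with independent samples of the kind studied above, and $Y_x=Y_o$ for each $x$ outside a given block.

Choose the constants in the theorem so that $\lfloor nf^2/5\rfloor$ times the bound of Proposition \ref{prop:mislead} is at least $\sqrt n$. Then, with probability at least $1-1/(2n)-e^{-\sqrt n}\geq1-1/n$, the input $\delta$ satisfies
\begin{equation}\label{eq:bad}
\delta(a,b)+\delta(c,x)>\delta(a,c)+\delta(b,x)\qquad\text{for all }x\neq a,b,c
\end{equation}
for the leaves $a,b,c$ of some block.

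Suppose that neighbor-joining nevertheless returns $T$, so that every selected pair is a cherry of the current tree. Consider the first step that involves $a$, $b$ or $c$. By \eqref{eq:avg}, the inequalities \eqref{eq:bad} still hold for the current taxa $x$. So $Q(a,b)>Q(a,c)$ by \eqref{eq:three}. If $m\geq5$, the only cherry involving $a$, $b$ or $c$ is $(a,b)$. If $m=4$, the other cherry has the same value of $Q$ as $(a,b)$. In either case the selected pair does not minimize $Q$, a contradiction. \qed

\begin{cor}
Theorem \ref{thm:upper} remains true if neighbor-joining is replaced by any method that returns $T$ on every input that is quartet consistent with $T$. Theorem \ref{thm:lower} remains true for any method whose output minimizes the balanced minimum evolution length among its nearest neighbor interchanges. In particular, both hold for ASTRID when it uses the version of FastME analyzed in \cite{BM}.
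\end{cor}

{\bf Proof}: The hypothesis of Lemma \ref{lem:quartet} implies quartet consistency, which gives the first claim. By the interchange formula of \cite{DG}, exchanging $b$ and $c$ in $T$ lowers the balanced length by one quarter of a weighted average, over $x$, of the difference between the two sides of \eqref{eq:bad}. This gives the second. The output of FastME is such a local minimum, and Bordewich and Mihaescu \cite{BM} proved that it is $T$ on quartet consistent input. \qed

\section{Conclusion}

In both models neighbor-joining succeeds long before the individual distances are accurate. For sequences, the reduction step averages the noise away as fast as the signal decays. For gene trees, the large errors in long distances cancel within each quartet. What remains is the unequal weight of different genes, and in the worst case this costs a factor of $1/f$ compared with counting quartets.

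We have not optimized any constants, and the results describe orders of growth. Theorem \ref{thm:seq} does not cover the convention of giving all saturated pairs one common distance, and we do not know whether its exponential dependence on $g/f$ is necessary. Theorems \ref{thm:upper} and \ref{thm:lower}, like the question in \cite{R18}, concern gene trees that are known without error.

\begin{thebibliography}{99}

\bibitem{ADR} E.~S. Allman, J.~H. Degnan and J.~A. Rhodes, \emph{Species tree inference from gene splits by unrooted STAR methods}, IEEE/ACM Trans. Comput. Biol. Bioinform. \textbf{15} (2018).

\bibitem{At} K.~Atteson, \emph{The performance of neighbor-joining methods of phylogenetic reconstruction}, Algorithmica \textbf{25} (1999), 251--278.

\bibitem{BM} M.~Bordewich and R.~Mihaescu, \emph{Accuracy guarantees for phylogeny reconstruction algorithms based on balanced minimum evolution}, IEEE/ACM Trans. Comput. Biol. Bioinform. \textbf{10} (2013).

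\bibitem{DMR} C.~Daskalakis, E.~Mossel and S.~Roch, \emph{Evolutionary trees and the Ising model on the Bethe lattice: a proof of Steel's conjecture}, Probab. Theory Related Fields \textbf{149} (2011).

\bibitem{DG} R.~Desper and O.~Gascuel, \emph{Fast and accurate phylogeny reconstruction algorithms based on the minimum-evolution principle}, J. Comput. Biol. \textbf{9} (2002), 687--705.

\bibitem{Ga} O.~Gascuel, \emph{A note on Sattath and Tversky's, Saitou and Nei's, and Studier and Keppler's algorithms for inferring phylogenies from evolutionary distances}, Mol. Biol. Evol. \textbf{11} (1994).

\bibitem{Kr} M.~Kreidl, \emph{Note on expected internode distances for gene trees in species trees}, arXiv:1108.5154.

\bibitem{LC} M.~R. Lacey and J.~T. Chang, \emph{A signal-to-noise analysis of phylogeny estimation by neighbor-joining: insufficiency of polynomial length sequences}, Math. Biosci. \textbf{199} (2006).

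\bibitem{LY} L.~Liu and L.~Yu, \emph{Estimating species trees from unrooted gene trees}, Syst. Biol. \textbf{60} (2011).

\bibitem{MLP} R.~Mihaescu, D.~Levy and L.~Pachter, \emph{Why neighbor-joining works}, Algorithmica \textbf{54} (2009); arXiv:cs/0602041.

\bibitem{Mo} E.~Mossel, \emph{Phase transitions in phylogeny}, Trans. Amer. Math. Soc. \textbf{356} (2004).

\bibitem{PR} Y.~Peres and S.~Roch, \emph{Reconstruction on trees: exponential moment bounds for linear estimators}, Electron. Commun. Probab. \textbf{16} (2011).

\bibitem{R10} S.~Roch, \emph{Toward extracting all phylogenetic information from matrices of evolutionary distances}, Science \textbf{327} (2010); proofs in \emph{Phase transition in distance-based phylogeny reconstruction}, arXiv:1108.5781.

\bibitem{R18} S.~Roch, \emph{On the variance of internode distance under the multispecies coalescent}, arXiv:1812.08357.

\bibitem{RS} S.~Roch and A.~Sly, \emph{Phase transition in the sample complexity of likelihood-based phylogeny inference}, Probab. Theory Related Fields \textbf{169} (2017).

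\bibitem{RV} M.~Rudelson and R.~Vershynin, \emph{Hanson--Wright inequality and sub-gaussian concentration}, Electron. Commun. Probab. \textbf{18} (2013).

\bibitem{SN} N.~Saitou and M.~Nei, \emph{The neighbor-joining method: a new method for reconstructing phylogenetic trees}, Mol. Biol. Evol. \textbf{4} (1987), 406--425.

\bibitem{SRM} S.~Shekhar, S.~Roch and S.~Mirarab, \emph{Species tree estimation using ASTRAL: how many genes are enough?}, IEEE/ACM Trans. Comput. Biol. Bioinform. \textbf{15} (2018); arXiv:1704.06831.

\bibitem{SK} J.~A. Studier and K.~J. Keppler, \emph{A note on the neighbor-joining algorithm of Saitou and Nei}, Mol. Biol. Evol. \textbf{5} (1988).

\bibitem{TNK} K.~Tamura, M.~Nei and S.~Kumar, \emph{Prospects for inferring very large phylogenies by using the neighbor-joining method}, Proc. Natl. Acad. Sci. USA \textbf{101} (2004), 11030--11035.

\bibitem{VW} P.~Vachaspati and T.~Warnow, \emph{ASTRID: accurate species trees from internode distances}, BMC Genomics \textbf{16} (2015), Suppl.~10, S3.

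\end{thebibliography}

\end{document}
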